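# Completeness of normed simulations by the subset construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffioen and Vaandrager proved that normed forward and backward simulations are complete for trace inclusion, and likewise normed history and prophecy relations with step refinements. We prove both statements directly, using one subset construction and no auxiliary lemmas. The recorded set is closed under internal steps before each move, and the norm is the distance from that set. The backward simulation conditions then reduce to asking whether this distance is zero. The proof also gives norms that depend only on states, and finite witnesses for finite automata.

## 1. Introduction

A normed simulation matches a step of one automaton by at most one step of another. The second automaton may postpone the match by taking an internal step, provided that a well-founded norm decreases. The main theorem of Griffioen and Vaandrager [2] says that these local rules prove every inclusion of finite traces. If the specification has finite invisible nondeterminism, they do so in an image-finite form that is also sound for infinite traces.

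**Previous results.** Completeness theorems for other kinds of simulation and refinement are due to He, Hoare and Sanders [4], Abadi and Lamport [1], Jonsson [5, 6], Sistla [11], Klarlund and Schneider [7], and Lynch and Vaandrager [8]. The two closest do not give the normed theorem:

- In [8], a step may be matched by a whole path. These simulations are strictly more permissive than normed ones [2, Examples 4.5 and 5.7].
- In [5], a step is matched by at most one step, but the specification may have no nontrivial internal steps (see [2, §1]).

The only proof of the normed theorem that I know is the one in [2]. It unfolds the implementation into a forest, finds a branching backward simulation, and converts it into a normed simulation. It rests on a theory of index relations between executions.

**What is new.** Section 3 proves the full theorem without unfoldings, forests, branching simulations, index relations or any soundness theorem. The intermediate automaton is defined so that the simulation conditions hold by construction. The only induction is the usual invariant of the subset construction. The witnesses also have two properties not stated in [2]: their norms do not depend on the step being simulated, and they are finite when the given automata are finite.

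**Credit.** The subset construction is due to Rabin and Scott [10], and its connection with forward and backward simulation is known [6, 7, 8]. Norms come from [2, 3, 9], and [2] already uses lengths of shortest matching fragments as norms. The product in Step 4 is essentially the superposition of [2, 8]. The contribution here is to show that the subset construction itself carries the required norm, for arbitrary internal steps, so that the intermediate theory can be dropped.

## 2. Definitions and statement

The definitions are those of [2].

An *automaton* $A$ has a set of states, a nonempty set $\mathrm{start}(A)$ of start states, a set of actions containing the internal action $\tau$, and a set of steps $s\xrightarrow{a}t$. These sets may have any cardinality. An *execution* is a finite or infinite path from a start state. The *trace* of a path is its sequence of non-$\tau$ actions, and the traces of $A$ are the traces of its executions. Every finite trace is the trace of a finite execution.

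Write $A\le_{T}B$ if every trace of $A$ is a trace of $B$, and $A\le_{*T}B$ if every finite trace of $A$ is a trace of $B$.

For a finite word $w$, let $B(w)$ be the set of last states of finite executions of $B$ with trace $w$. The automaton $B$ has *finite invisible nondeterminism* (*fin*) if $\mathrm{start}(B)$ is finite and, from each state, the finite paths with any given trace reach only finitely many states. In that case every $B(w)$ is finite.

We use one abbreviation, which merges clauses (2a) and (2b) of the definitions in [2]:

$$
s\xrightarrow{(a)}t\quad\text{means}\quad s\xrightarrow{a}t,\ \text{ or }\ a=\tau\text{ and }s=t .
$$

For a relation $R$, let $R[s]=\{u:(s,u)\in R\}$. A *norm* is a function into a well-founded order.

A **step refinement** from $A$ to $B$ is a partial map $r$ from states of $A$ to states of $B$ with two properties. It sends every start state to a start state. If $s\xrightarrow{a}t$ and $r(s)$ is defined, then $r(t)$ is defined and $r(s)\xrightarrow{(a)}r(t)$.

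A **normed forward simulation** from $A$ to $B$ is a relation $f$ between their states, with a norm $n$, such that:

- **(F1)** If $s\in\mathrm{start}(A)$, then $f[s]$ contains a start state of $B$.
- **(F2)** If $e=(s\xrightarrow{a}t)$ and $u\in f[s]$, then either $u\xrightarrow{(a)}v$ for some $v\in f[t]$, or $u\xrightarrow{\tau}v$ for some $v\in f[s]$ with $n(e,v)<n(e,u)$.

A **normed backward simulation** from $A$ to $B$ is a relation $b$ between their states, with a norm $n$, such that:

- **(B0)** Every $b[s]$ is nonempty.
- **(B1)** If $s\in\mathrm{start}(A)$ and $u\in b[s]$, then either $u\in\mathrm{start}(B)$, or $v\xrightarrow{\tau}u$ for some $v\in b[s]$ with $n(s,v)<n(s,u)$.
- **(B2)** If $e=(t\xrightarrow{a}s)$ and $u\in b[s]$, then either $v\xrightarrow{(a)}u$ for some $v\in b[t]$, or $v\xrightarrow{\tau}u$ for some $v\in b[s]$ with $n(e,v)<n(e,u)$.

It is *image-finite* if every $b[s]$ is finite.

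A **normed history relation** from $A$ to $B$ is a step refinement $r$ from $B$ to $A$, with a norm that makes $r^{-1}$ a normed forward simulation from $A$ to $B$. A **normed prophecy relation** is defined in the same way, with "backward" in place of "forward". It is image-finite if $r^{-1}$ is.

The existence of these five objects from $A$ to $B$ is written $A\le_R B$, $A\le_F B$, $A\le_B B$, $A\le_H B$ and $A\le_P B$, respectively. The image-finite versions are $\le_{iB}$ and $\le_{iP}$.

**Theorem 1 (completeness).** *If $A\le_{*T}B$, then there are automata $C$ and $D$ with*

$$
A\le_H C\le_B B\qquad\text{and}\qquad A\le_H C\le_P D\le_R B .
$$

*If $B$ has fin, then $\le_B$ and $\le_P$ can be replaced by $\le_{iB}$ and $\le_{iP}$.*

This comprises Theorem 6.3 of [2], the image-finite version stated after it, and both parts of Theorem 7.3. Since $\le_H$ implies $\le_F$ by definition, it includes the completeness of normed forward and backward simulations.

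## 3. Proof of Theorem 1

For a set $U$ of states of $B$, let $\overline U$ be the set of states reachable from $U$ by zero or more $\tau$-steps. For $u\in\overline U$, let $d(U,u)$ be the least number of such steps; elsewhere put $d(U,u)=0$. Define

$$
U\cdot a=\{u : v\xrightarrow{(a)}u\text{ for some }v\in\overline U\}.
$$

Consider the automaton on pairs $(s,U)$ that has the actions of $A$, the start states $(s,\mathrm{start}(B))$ for $s\in\mathrm{start}(A)$, and the steps

$$
(s,U)\xrightarrow{a}(t,\,U\cdot a)\qquad\text{for each step }s\xrightarrow{a}t\text{ of }A .
$$

Let $C$ be its reachable part. For a state $c=(s,U)$ of $C$, put

$$
b[c]=\overline U,\qquad N(c,u)=d(U,u).
$$

**Step 1: $A\le_H C$.** The projection $(s,U)\mapsto s$ preserves start states and steps, so it is a step refinement. Every start state of $A$ lifts to a start state of $C$, and every step from $s$ lifts to a step from any state $(s,U)$ of $C$. So the inverse of the projection satisfies (F1) and the first alternative of (F2), with a constant norm.

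**Step 2: every $b[c]$ is nonempty, and finite if $B$ has fin.** If an execution of $C$ has trace $w$ and ends in $(s,U)$, then

$$
\overline U=B(w).
$$

This follows by induction on the execution. Initially, $\overline{\mathrm{start}(B)}=B(\varepsilon)$. A $\tau$-step changes neither side, because $U\cdot\tau=\overline U$. For $a\ne\tau$, the set $\overline{U\cdot a}$ consists of the states reached from $\overline U=B(w)$ by an $a$-step followed by $\tau$-steps, so it equals $B(wa)$.

Projecting the execution shows that $w$ is a trace of $A$, hence of $B$. So $B(w)$ is nonempty. It is finite if $B$ has fin.

**Step 3: $C\le_B B$.** Use $N(c,u)$ as the norm, both for a start state $c$ and for every step into $c$. Condition (B0) holds by Step 2. Let $c=(s,U)$ and $u\in b[c]=\overline U$.

- *Suppose $u\notin U$.* The last step $v\xrightarrow{\tau}u$ of a shortest $\tau$-path from $U$ to $u$ has $v\in b[c]$ and $N(c,v)<N(c,u)$. This is the second alternative of both (B1) and (B2).
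- *Suppose $u\in U$.* If $c$ is a start state, then $U=\mathrm{start}(B)$, so $u$ is a start state. If $c'\xrightarrow{a}c$ with $c'=(s',U')$, then $U=U'\cdot a$, so $v\xrightarrow{(a)}u$ for some $v\in\overline{U'}=b[c']$. These are the first alternatives of (B1) and (B2).

**Step 4: $C\le_P D\le_R B$.** Let $D$ have the actions of $A$ and the states $(c,u)$ with $u\in b[c]$. Its start states are the pairs in $\mathrm{start}(C)\times\mathrm{start}(B)$, all of which lie in $b$. Its steps are given by

$$
(c',v)\xrightarrow{a}(c,u)\quad\iff\quad c'\xrightarrow{(a)}c\ \text{ and }\ v\xrightarrow{(a)}u .
$$

Both projections of $D$ are step refinements by definition. The inverse of the first projection relates $c$ to the nonempty set $\{c\}\times b[c]$. Give the state $(c,u)$ the norm $N(c,u)$. The two cases of Step 3, with the same witnesses $v$, now give (B1) and (B2):

- If $u\notin U$, then $(c,v)\xrightarrow{\tau}(c,u)$, and $(c,v)$ has smaller norm.
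- If $u\in U$, then $(c,u)$ is a start state whenever $c$ is, and each step $c'\xrightarrow{a}c$ is matched by $(c',v)\xrightarrow{a}(c,u)$.

Finally, if $B$ has fin, then $b[c]$ and $\{c\}\times b[c]$ are finite by Step 2. Hence $C\le_{iB}B$ and $C\le_{iP}D$. ∎

## 4. The converse

Soundness was not used above. We include it to make the characterization of trace inclusion self-contained. Once the norms have been eliminated, the argument is the standard one of [8].

**Proposition 2.** *If $A\le_B B$, then $A\le_{*T}B$. If $A\le_F B$ or $A\le_{iB}B$, then $A\le_T B$.*

*Proof.* Let $R$ be the simulation. Write $u\overset{a}{\Rightarrow}v$ if a finite path of $B$ from $u$ to $v$ has trace $a$. For $a=\tau$ this means the empty trace, and the path may have no steps.

The second alternatives of (F2), (B1) and (B2) lower the norm, so after finitely many uses the first alternative must apply. These conditions therefore imply, respectively:

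- **(F2′)** If $s\xrightarrow{a}t$ and $u\in R[s]$, then $u\overset{a}{\Rightarrow}v$ for some $v\in R[t]$.
- **(B1′)** If $s\in\mathrm{start}(A)$, then $R[s]\subseteq\overline{\mathrm{start}(B)}$.
- **(B2′)** If $t\xrightarrow{a}s$ and $u\in R[s]$, then $v\overset{a}{\Rightarrow}u$ for some $v\in R[t]$.

A *match* for an execution $s_0a_1s_1\cdots$ of $A$ is a sequence of states $u_i\in R[s_i]$, one for each index, such that $u_0\in\overline{\mathrm{start}(B)}$ and $u_{i-1}\overset{a_i}{\Rightarrow}u_i$ for $i>0$. Concatenating the corresponding paths gives an execution of $B$ with the same trace. So it suffices to find matches.

If $R$ is a forward simulation, (F1) and (F2′) build a match for any execution, from left to right.

If $R$ is a backward simulation, every finite execution has a match. Choose its last term by (B0), proceed leftwards by (B2′), and finish with (B1′).

Suppose also that $R$ is image-finite, and take an infinite execution. The matches of its finite prefixes, ordered by extension and with the empty sequence as root, form an infinite, finitely branching tree. By König's lemma this tree has an infinite branch, which gives a match for the whole execution. ∎

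**Corollary 3.** *The following are equivalent:*

1. $A\le_{*T}B$.
2. $A\le_F C\le_B B$ *for some $C$.*
3. $A\le_H C\le_B B$ *for some $C$.*
4. $A\le_H C\le_P D\le_R B$ *for some $C$ and $D$.*

*If $B$ has fin, they are also equivalent to $A\le_T B$ and to the image-finite versions of 2–4.*

*Proof.* Theorem 1 shows that 1 implies 2–4, in image-finite form if $B$ has fin. Directly from the definitions, $\le_H$ and $\le_R$ imply $\le_F$, while $\le_P$ implies $\le_B$ and $\le_{iP}$ implies $\le_{iB}$. By Proposition 2, each of 2–4 therefore implies 1. Likewise, each image-finite version implies $A\le_T B$, which implies 1. ∎

## 5. Comparison with the original proof

The final deductions of Theorems 6.3 and 7.3 in [2] are short because they call on earlier results. The table lists those dependencies and what replaces them.

| Task | In [2] | Here |
|---|---|---|
| Construct $C$ | Unfolding and forests (Proposition 6.2) | Subset construction, Step 1 |
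| Transfer trace inclusion to $C$ | Soundness via index relations (Lemma 3.3, Corollary 3.4, Theorem 3.5) | Project an execution, Step 2 |
| Obtain a normed backward simulation | A branching backward simulation (Theorem 5.10), then conversion to a normed one (Theorem 5.8) | The two cases of Step 3 |
| Prove image-finiteness | Proposition 5.6, via Lemmas 2.1 and 3.3 and the lifting of executions in Lemma 5.4, which follows Lemma 4.3 | The identity $\overline U=B(w)$, Step 2 |
| Obtain the prophecy relation | Lemma 7.1 and Theorem 7.2 | The same two cases, Step 4 |

The verifications of Theorems 5.8(2) and 5.10 and of Lemmas 5.4 and 7.1 are left to the reader in [2]. Section 3 includes every verification it needs. The intermediate theory of [2] has other uses, and I do not reprove it or the separate decidability results of that paper.

The saving comes from how the backward simulation is defined. In [2] it is defined globally, by equality of traces, and the local conditions have to be recovered from execution fragments. Here $U\cdot a$ is by definition the set of states that satisfy the first alternative of (B2). Every further state added by the closure satisfies the second.

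The construction also gives two additional conclusions.

**Norms need not depend on steps.** The history norm is constant. The backward norm is a natural number determined by the two related states. The prophecy norm depends on the state of $D$ alone, which is the restricted type of norm used by Groote and Springintveld [3]. This holds even when $B$ has infinite $\tau$-paths.

This is the reason for recording $U$ rather than $\overline U$. Suppose $B$ has start state $o$ and steps $o\xrightarrow{a}p$, $o\xrightarrow{a'}q$, $p\xrightarrow{\tau}q$ and $q\xrightarrow{\tau}p$. Both visible actions lead to the closed set $\{p,q\}$, but they require opposite orderings of $p$ and $q$ by the norm. The sets $\{p\}$ and $\{q\}$ record which ordering is needed.

**Finite automata have finite witnesses.** If $A$ has $k$ states and $B$ has $m$ states, then $C$ has at most $k2^m$ states, $D$ has at most $km2^m$ states, and all norm values are less than $m$. The unfolding used in [2] is infinite as soon as $A$ has a reachable cycle.
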